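\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title{The second jet of semicomplete vector fields on singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65, Secondary 32M25, 34M35, 32J18.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cC{{\mathcal{C}}}
\newcommand\cI{{\mathcal{I}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cQ{{\mathcal{Q}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\sG{{\mathscr{G}}}
\newcommand\fm{{\mathfrak m}}
\newcommand\pa{\partial}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CS}{CS}

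\begin{document}

\begin{abstract}
Ghys conjectured that a semicomplete holomorphic vector field has a non-zero second jet at each of its isolated zeros.
We prove this, in a sharp form, on complex surfaces with arbitrary singularities, where a separatrix need not exist.
It follows that the conjecture holds in every dimension $n$ for germs with an invariant surface, for germs with $n-2$ independent meromorphic first integrals, and for vector fields on compact complex manifolds of algebraic dimension at least $n-2$.
\end{abstract}

\maketitle

\section*{Introduction}

The solutions of a holomorphic vector field on a compact complex manifold are single-valued functions of time.
This property survives restriction to an open set, where it is called \emph{semicompleteness}, and it puts strong constraints on the zeros of the vector field.
For example, $z^k\pa_z$ is semicomplete near $0\in\bC$ only if $k\leq 2$.
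Ghys conjectured that the same bound holds in all dimensions: \emph{the second jet of a semicomplete vector field does not vanish at an isolated zero}.
(See \cite[Section 6]{RR23} for a survey.)

Rebelo \cite{Reb96} proved the conjecture on smooth surfaces, by restricting the vector field to a separatrix provided by the Camacho--Sad theorem \cite{CS82}.
Rebelo and Reis \cite{RR14} proved it on compact threefolds whose automorphism group has dimension at least two, again by finding a separatrix.
This method breaks down already on singular surfaces.
Camacho \cite{Cam88} constructed foliations without separatrices on such surfaces, and Guillot \cite{Gui14} showed that even a complete vector field may have none: examples are obtained by contracting the curves of a Kato surface, and on compact surfaces these are the only ones.
In particular, an invariant surface through a zero in $\bC^n$ does not reduce the problem to Rebelo's theorem.

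Our main result settles the problem on all singular surfaces.
The \emph{order} of a holomorphic germ $(\bC,0)\to\bC^n$ is the least vanishing order of its components.
(See also Theorem~\ref{main}.)

\begin{thm}\label{intro_main}
Let $v$ be a holomorphic vector field on $(\bC^n,0)$, tangent to an analytic germ $(S,0)$ of dimension one or two.
Suppose that $v|_S$ has an isolated zero at $0$ and is semicomplete on $S\setminus\{0\}$.
Then there is a non-constant holomorphic arc $\gamma:(\bC,0)\to(S,0)$ such that
\[\ord(v\circ\gamma)\leq 2\ord\gamma.\]
In particular, the second jet of $v$ at $0$ is non-zero.
\end{thm}

There is no assumption on the singularities of $S$, and none on $v$ away from $S$.
The constant $2$ is optimal, as $x^2\pa_x+y^2\pa_y$ shows.
When there is no separatrix, the proof compares two cycles on a resolution of $S$: the cycle $M$ of the maximal ideal and the divisor $Z$ of the vector field.
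If the conclusion fails, then $M\cdot(M-Z)>0$.
On the other hand, the Camacho--Sad formula distributes this number over the edges of the dual graph, and semicompleteness makes the contribution of every edge non-positive.

We give two applications in higher dimension.
The first is local.
(See also Theorem~\ref{first_integrals}.)

\begin{thm}
A semicomplete vector field on $(\bC^n,0)$ with an isolated zero and $n-2$ functionally independent meromorphic first integrals has a non-zero second jet.
\end{thm}

The second concerns compact manifolds, which are not assumed to be K\"ahler.
(See also Theorem~\ref{compact}.)

\begin{thm}
Let $N$ be a compact connected complex manifold of dimension $n$ and algebraic dimension at least $n-2$.
Then a holomorphic vector field on $N$ has a non-zero second jet at each of its isolated zeros.
\end{thm}

We do not prove the conjecture in full.
Our results say nothing about germs that have neither an invariant curve nor an invariant surface; Remark~\ref{limit} explains where the argument uses dimension two.

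\section{Preliminaries}
We work in the complex analytic category.
This section fixes the terminology and states the known results that we use.

\subsection{Semicomplete vector fields}
Let $v$ be a holomorphic vector field on a reduced complex space $U$.
An analytic subset is \emph{invariant} if the local flow of $v$ preserves it.
The singular locus and the irreducible components of an invariant subset are invariant.
A \emph{separatrix} at a zero of $v$ is an invariant irreducible curve germ through that point.

\begin{defn}\label{semicomplete}
Let $c:I\to\bC$ be a path.
A \emph{solution of $v$ along $c$} is a path $I\to U$ which is locally of the form $\varphi\circ c$, where $\varphi$ is a local integral curve of $v$.
We say that $v$ is \emph{semicomplete} on $U$ if every solution along a closed path is closed.
\end{defn}

Vector fields that are semicomplete in the sense of \cite{Reb96} have this property, and it is the only one we need.
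It holds for complete vector fields.
It is preserved by restriction to open subsets and to invariant subsets, and by multiplication by a non-zero constant.

The next two lemmas are due to Ghys and Rebelo \cite{GR97} and to Rebelo \cite{Reb96}, respectively.

\begin{lem}\label{closed}
Let $w_\ve$ be vector fields which are semicomplete on open subsets $U_\ve$ of a manifold $U$.
Suppose that every compact subset of $U$ lies in $U_\ve$ for small $\ve$, and that $w_\ve\to w_0$ uniformly on compact sets as $\ve\to0$.
Then $w_0$ is semicomplete on $U$.
\end{lem}
\begin{proof}
Take a solution of $w_0$ along a closed path $c$.
For small $\ve$, the solution of $w_\ve$ along $c$ with the same initial point exists, and it converges to the given one.
A limit of closed paths is closed.
\end{proof}

\begin{lem}\label{curve}
Let $h$ be a non-zero meromorphic germ at $0\in\bC$.
If $h(s)\pa_s$ is semicomplete on a punctured disc, then $\ord h\leq2$.
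\end{lem}
\begin{proof}
Suppose that $k=\ord h\geq3$.
Substituting $\ve s$ for $s$, multiplying by a constant and applying Lemma~\ref{closed}, we find that $s^k\pa_s$ is semicomplete on $\bC^*$.
But its solution $(1-(k-1)t)^{-1/(k-1)}$ is multivalued.
\end{proof}

\subsection{Reduced singularities and indices}
Let $\sG$ be a foliation on a smooth surface, generated near a singular point $q$ by a vector field with an isolated zero.
Let $\lambda,\mu$ be the eigenvalues of its linear part.
The point $q$ is \emph{non-degenerate} if $\lambda\mu\neq0$, and a \emph{saddle-node} if exactly one eigenvalue vanishes.
It is \emph{reduced} if it is a saddle-node, or if it is non-degenerate with $\lambda/\mu\notin\bQ_{>0}$.
By Seidenberg's theorem, finitely many blowups make all singular points over a given compact set reduced \cite[Theorem 1.1]{Bru15}.

We write $\CS(\sG,C,q)$ for the Camacho--Sad index of an invariant curve $C$ at $q$.
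It is zero at regular points of $\sG$.

\begin{prop}[{\cite[Chapters 1 and 3]{Bru15}, \cite{MR82}}]\label{reduced}
Let $q$ be a reduced singularity.
Then $\sG$ has exactly two formal separatrices at $q$.
They are smooth and tangent to the two eigendirections.
\begin{enumerate}
\item If $q$ is non-degenerate, both converge.
The one tangent to the eigendirection of $\mu$ has index $\lambda/\mu$, and the other has index $\mu/\lambda$.
\item If $q$ is a saddle-node, the \emph{strong} separatrix, which belongs to the non-zero eigenvalue, converges.
Its index is $0$, and its holonomy around $q$ is not the identity.
\end{enumerate}
\end{prop}

\begin{thm}[Camacho--Sad formula \cite{CS82}]\label{CS}
If $C$ is a smooth compact invariant curve, then $C^2=\sum_{q\in C}\CS(\sG,C,q)$.
\end{thm}

\subsection{Cycle spaces}
For a compact connected complex manifold $N$, let $\cC_d(N)$ be the Barlet space of effective $d$-cycles, and let $|t|$ be the support of $t\in\cC_d(N)$.
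This is a reduced complex space, and $\{(t,y)\mid y\in|t|\}$ is an analytic subset of $\cC_d(N)\times N$.
The flow of a vector field on $N$ acts holomorphically on $\cC_d(N)$.
(For a reference, see \cite{CP94}.)

\begin{thm}[\cite{CP94}, \cite{Fuj78}]\label{cycles}
Let $N$ be as above.
\begin{enumerate}
\item Let $N\dashrightarrow B$ be a dominant meromorphic map to a compact manifold, whose general fiber is irreducible of dimension $d$.
Then the closure of the set of general fibers is a compact analytic subset of $\cC_d(N)$.
\item If $N$ is Moishezon, then the irreducible components of $\cC_d(N)$ are compact.
\end{enumerate}
\end{thm}

\section{Order of vanishing on surfaces}
In this section, we prove Theorem~\ref{intro_main}.
We begin with a lemma on the points where two exceptional curves meet.
It belongs to the local theory of Guillot and Rebelo \cite{GR12}, and we include a proof of the form that we need.

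\begin{lem}\label{corner}
Let $V=xA\pa_x+yB\pa_y$ be a holomorphic vector field with an isolated zero at $0\in\bC^2$, and put $\lambda=A(0)$ and $\mu=B(0)$.
Let $a,b\in\bZ$, and suppose that $x^ay^bV$ is semicomplete on the complement of the axes in a neighborhood of $0$.
If $\tau:=a\lambda+b\mu\neq0$, then $\lambda/\tau$ and $\mu/\tau$ are non-zero integers.
\end{lem}
\begin{proof}
The vector field
\[w_\ve=x^ay^b\big(xA(\ve x,\ve y)\pa_x+yB(\ve x,\ve y)\pa_y\big)\]
is a constant multiple of the pullback of $x^ay^bV$ by a homothety.
By Lemma~\ref{closed}, the limit $w_0=x^ay^b(\lambda x\pa_x+\mu y\pa_y)$ is semicomplete on $(\bC^*)^2$.
Its integral curve through $(1,1)$ is
\[x=(1-\tau t)^{-\lambda/\tau},\qquad y=(1-\tau t)^{-\mu/\tau}.\]
Along the closed path $c(\theta)=(1-e^{-i\theta})/\tau$, where $0\leq\theta\leq2\pi$, this gives the solution $(e^{i\theta\lambda/\tau},e^{i\theta\mu/\tau})$.
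It is closed, so $\lambda/\tau$ and $\mu/\tau$ are integers.

Suppose that one of them vanishes, say $\mu=0$.
Then $\lambda\neq0$, and $V$ is a saddle-node with strong separatrix $\{y=0\}$.
Since $\lambda/\tau=1/a$ is an integer, it equals $\pm1$.
The solution above is therefore $(\sigma(\theta),1)$, where $\sigma$ goes once around the unit circle.

The leaves of $w_\ve$ satisfy
\[\frac{dy}{dx}=\frac{y}{x}\cdot\frac{B(\ve x,\ve y)}{A(\ve x,\ve y)},\]
and the right-hand side tends to $0$ uniformly on $\{1/2\leq|x|\leq2,\ |y|\leq3\}$.
Hence, for small $\ve$, the holonomy $h_\ve$ along $\sigma$ is defined on the whole disc $\{x=1,\ |y|<2\}$.
By homotopy, all loops based at $1$ in a fixed small $C^1$-neighborhood of $\sigma$ give this same map.

Fix a small $\ve>0$.
For $y_0$ near $1$, the solution of $w_\ve$ along $c$ starting at $(1,y_0)$ exists and is $C^1$-close to $(\sigma,1)$.
It is closed by semicompleteness, so $h_\ve(y_0)=y_0$.
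By the identity theorem, $h_\ve$ is the identity on the disc.
This contradicts Proposition~\ref{reduced}~(2).
\end{proof}

\begin{thm}\label{main}
Let $v$ be a holomorphic vector field on $(\bC^n,0)$, tangent to an analytic germ $(S,0)$ of dimension one or two.
Suppose that $v|_S$ has an isolated zero at $0$ and is semicomplete on $S\setminus\{0\}$.
Then there is a non-constant holomorphic arc $\gamma:(\bC,0)\to(S,0)$ such that
\[\ord(v\circ\gamma)\leq 2\ord\gamma.\]
In particular, the second jet of $v$ at $0$ is non-zero.
\end{thm}

\begin{proof}
If the second jet vanishes, then $\ord(v\circ\gamma)\geq3\ord\gamma$ for every arc.
So it is enough to prove the first assertion.
Assume on the contrary that
\begin{equation}\label{assumption}
\ord(v\circ\gamma)>2\ord\gamma\quad\text{for every non-constant arc $\gamma:(\bC,0)\to(S,0)$.}
\end{equation}
We reach a contradiction in seven steps.

\begin{enumerate}
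\item\label{no_sep}
\emph{Claim.} The germ $S$ contains no separatrix.

Let $\gamma$ be the normalization of a separatrix in $S$.
Then $v\circ\gamma=h\gamma'$ for a non-zero meromorphic germ $h$.
Since $\gamma$ is an embedding on a punctured disc, $h\pa_s$ is semicomplete there.
Lemma~\ref{curve} gives
\[\ord(v\circ\gamma)=\ord h+\ord\gamma-1\leq\ord\gamma+1\leq2\ord\gamma,\]
contrary to (\ref{assumption}).

\item\label{setup}
By step~(\ref{no_sep}), we may replace $S$ by an irreducible component of dimension two.
Its singular locus is invariant, so it is contained in $\{0\}$, again by step~(\ref{no_sep}).
Let $z_1,\ldots,z_n$ be the coordinates of $\bC^n$, and let $\fm$ be the ideal that they generate.
By resolution of singularities and Seidenberg's theorem, there is a proper map $\pi:Y\to S$ from a smooth surface, which is an isomorphism over $S\setminus\{0\}$, such that
\begin{itemize}
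\item $E=\pi^{-1}(0)=\bigcup E_i$ is a simple normal crossing divisor,
\item $\fm\cO_Y=\cO_Y(-M)$, where $M=\sum m_iE_i$ and all $m_i>0$, and
\item the foliation $\sG$ defined by $w=\pi^*v$ has only reduced singularities.
\end{itemize}
The vector field $w$ is meromorphic on $Y$.
On $Y\setminus E$ it is holomorphic, nowhere zero and semicomplete.
Let $Z=\sum a_iE_i$ be its divisor, where $a_i\in\bZ$.

Applying (\ref{assumption}) to the image of an arc transverse to $E_i$ at a general point, we get
\begin{equation}\label{orders}
\ord_{E_i}w(z_k)>2m_i\quad\text{for all $i$ and $k$.}
\end{equation}

\item\label{noncorner}
\emph{Claim.} Every $E_i$ is invariant, and $\CS(\sG,E_i,q)=0$ whenever $q\in E_i$ is a smooth point of $E$.

An invariant curve germ at a point of $E$ is contained in $E$, since otherwise its image would contradict step~(\ref{no_sep}).
Applied to the leaf through a general point of $E_i$, this shows that $E_i$ is invariant.
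If $\sG$ is singular at a smooth point $q\in E_i$ of $E$, it shows that $E_i$ is the only convergent separatrix at $q$.
By Proposition~\ref{reduced}, the point $q$ is then a saddle-node with strong separatrix $E_i$, and the index is zero.

\item\label{positive}
\emph{Claim.} We have $M\cdot(M-Z)>0$.

The sections $z_1,\ldots,z_n$ generate $\cO_Y(-M)$, so they define a morphism $\psi:Y\to\bP^{n-1}$.
Thus $-M\cdot E_i\geq0$, with strict inequality exactly when $\psi|_{E_i}$ is non-constant.
Since the intersection matrix of $E$ is negative definite, we have $M^2<0$, and the inequality is strict for some $i$.

Take any such $i$.
There are $k,l$ with $\ord_{E_i}z_k=\ord_{E_i}z_l=m_i$ such that $g=z_k/z_l$ is non-constant on $E_i$.
At a general point of $E_i$, a local generator $V$ of $\sG$ is non-zero and tangent to $E_i$, so $V(g)$ does not vanish there.
Hence $\ord_{E_i}w(g)=a_i$.
On the other hand,
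\[w(g)=g\left(\frac{w(z_k)}{z_k}-\frac{w(z_l)}{z_l}\right)\]
has order greater than $m_i$ along $E_i$ by (\ref{orders}).
So $a_i>m_i$ whenever $-M\cdot E_i>0$, and
\[M\cdot(M-Z)=\sum_i(a_i-m_i)(-M\cdot E_i)>0.\]

\item\label{dichotomy}
We call a singular point of $E$ a \emph{corner}.
At a corner $q\in E_i\cap E_j$, choose coordinates with $E_i=\{x=0\}$ and $E_j=\{y=0\}$.
Both curves are invariant, so
\[w=x^{a_i}y^{a_j}V,\qquad V=xA\pa_x+yB\pa_y,\]
where $V$ generates $\sG$.
Put $\lambda_q=A(q)$ and $\mu_q=B(q)$.
These are not both zero, because $q$ is reduced.
Define
\[\ell_q=m_i\lambda_q+m_j\mu_q,\qquad\tau_q=a_i\lambda_q+a_j\mu_q.\]

\emph{Claim.} If $\ell_q\neq0$, then $a_i>0$ and $a_j>0$.

Some $z_k$ generates $\cO_Y(-M)$ at $q$, so $z_k=ux^{m_i}y^{m_j}$ for a unit $u$.
Then
\[\frac{w(z_k)}{z_k}=x^{a_i}y^{a_j}\left(m_iA+m_jB+\frac{V(u)}{u}\right).\]
The function in parentheses takes the value $\ell_q$ at $q$, so it is a unit.
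By (\ref{orders}), the left-hand side vanishes along both $E_i$ and $E_j$.
The claim follows.

\item\label{sign}
\emph{Claim.} Every corner $q$ is non-degenerate, and
\[r_q:=\frac{\ell_q(\ell_q-\tau_q)}{\lambda_q\mu_q}\]
is a non-positive real number.

We drop the subscript $q$ and distinguish three cases.
\begin{enumerate}
\item Suppose that $\ell=0$.
Since $m_i,m_j>0$ and $(\lambda,\mu)\neq(0,0)$, we have $\lambda\mu\neq0$, and $r=0$.
\item Suppose that $\ell\neq0$ and $\tau=0$.
By step~(\ref{dichotomy}), we have $a_i,a_j>0$.
So $\lambda\mu\neq0$ and $\lambda/\mu=-a_j/a_i<0$.
Then $\ell/\mu$ is real, and
\[r=\frac{(\ell/\mu)^2}{\lambda/\mu}<0.\]
\item Suppose that $\tau\neq0$.
By Lemma~\ref{corner}, $\alpha=\lambda/\tau$ and $\beta=\mu/\tau$ are non-zero integers.
They have opposite signs, because $q$ is reduced.
The number $e=\ell/\tau=m_i\alpha+m_j\beta$ is an integer, so $e(e-1)\geq0$ and
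\[r=\frac{e(e-1)}{\alpha\beta}\leq0.\]
\end{enumerate}

\item
Let $D=\sum d_iE_i$ and $D'=\sum d_i'E_i$.
We expand $D\cdot D'$ and replace each $E_i^2$ by its sum of indices, using Theorem~\ref{CS}.
By step~(\ref{noncorner}), only the corners contribute.
By step~(\ref{sign}) and Proposition~\ref{reduced}~(1), a corner $q\in E_i\cap E_j$ contributes
\[d_id_i'\frac{\lambda_q}{\mu_q}+d_jd_j'\frac{\mu_q}{\lambda_q}+d_id_j'+d_jd_i'
=\frac{(d_i\lambda_q+d_j\mu_q)(d_i'\lambda_q+d_j'\mu_q)}{\lambda_q\mu_q}.\]
Taking $D=M$ and $D'=M-Z$, we obtain
\[M\cdot(M-Z)=\sum_qr_q\leq0.\]
This contradicts step~(\ref{positive}). \qedhere
\end{enumerate}
\end{proof}

\begin{rmk}
A derivation of the local ring of an analytic germ extends to a vector field on any ambient $(\bC^n,0)$.
So Theorem~\ref{main} has the following intrinsic consequence.
If $v$ is a semicomplete vector field with an isolated zero on a reduced surface germ with maximal ideal $\fm$, then $v(\fm)$ is not contained in $\fm^3$, nor even in its integral closure.
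\end{rmk}

\begin{rmk}\label{limit}
Step~(\ref{sign}) uses the fact that two real eigenvalues of opposite signs have a negative product.
The analogous residues in higher dimension have the product of all eigenvalues in the denominator.
For three or more eigenvalues of mixed signs, this product can have either sign.
\end{rmk}

\section{Vector fields with first integrals}
In this section, we obtain an invariant surface through the zero as a limit of level sets of first integrals.

\begin{thm}\label{first_integrals}
Let $v$ be a semicomplete vector field on $(\bC^n,0)$ with an isolated zero, where $n\geq2$.
Suppose that there are meromorphic germs $f_1,\ldots,f_{n-2}$ with $v(f_k)=0$ and $df_1\wedge\cdots\wedge df_{n-2}\neq0$.
Then the second jet of $v$ at $0$ is non-zero.
\end{thm}
\begin{proof}
Write $f_k=g_k/h_k$ on a small ball $U$ around $0$.
Let $\Sigma\subset U$ be a proper analytic subset outside of which no $h_k$ vanishes and $f=(f_1,\ldots,f_{n-2})$ is a submersion.
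Choose a holomorphic map $\delta:\Delta\to U$ from a disc, with $\delta(0)=0$ and $\delta(s)\notin\Sigma$ for $s\neq0$.
Then
\[W^\circ=\{(z,s)\in(U\setminus\Sigma)\times(\Delta\setminus\{0\})\mid f(z)=f(\delta(s))\}\]
is a manifold of dimension three, and the vector field $(v,0)$ is tangent to it.
Its closure $W$ in $U\times\Delta$ is a union of irreducible components of the analytic set
\[\{g_k(z)h_k(\delta(s))=h_k(z)g_k(\delta(s))\text{ for all }k\}.\]
Thus $W$ is an invariant analytic set of pure dimension three, with no component inside $\{s=0\}$.
It contains $(0,0)$, which is the limit of the points $(\delta(s),s)$.
Therefore $W\cap\{s=0\}$ is an invariant surface through $0$, and Theorem~\ref{main} applies.
\end{proof}

\section{Vector fields on compact manifolds}
In this section, $N$ is a compact connected complex manifold, $v$ is a holomorphic vector field on $N$, and $p$ is a zero of $v$.
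The flow may permute the fibers of the algebraic reduction of $N$, so these need not be invariant.
The next proposition produces an invariant germ nevertheless.

\begin{prop}\label{family}
Let $T_0\subset\cC_d(N)$ be a compact analytic subset which is preserved by the flow of $v$.
Suppose that some cycle in $T_0$ passes through $p$.
Then $v$ has an invariant germ of dimension $d$ at $p$.
\end{prop}
\begin{proof}
The set $\{t\in T_0\mid p\in|t|\}$ is non-empty, compact, analytic and preserved by the flow.
Choose a subset $T$ of it which is minimal with these properties, and give $T$ the reduced structure.
Let $\cI\subset\cO_{T\times N}$ be the ideal sheaf of $\{(t,y)\mid y\in|t|\}$.
For $t\in T$, let $J(t)\subset\cO_{N,p}$ be the ideal obtained by restricting $\cI$ to $\{t\}\times N$.
Its zero set is the germ of $|t|$ at $p$.

Let $\fm$ be the ideal of $p$, fix $k\geq1$, and put $R_k=\cO_{N,p}/\fm^k$.
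The sheaf
\[\cQ_k=\cO_{T\times N}/(\cI+\fm^k\cO_{T\times N})\]
is a coherent quotient of $\cO_T\otimes R_k$ on $T\times\{p\}\cong T$, with fiber $\cO_{N,p}/(J(t)+\fm^k)$ at $t$.
It is equivariant under the flow.
The locus where its fiber dimension is maximal is non-empty, analytic and preserved by the flow, so it is all of $T$.
Since $T$ is reduced, $\cQ_k$ is locally free.
It defines an equivariant holomorphic map $\rho_k$ from $T$ to a Grassmannian of quotients of $R_k$.

The flow acts linearly on $R_k$.
The Zariski closure of its image in $\operatorname{GL}(R_k)$ is connected and commutative, and it preserves the projective algebraic set $\rho_k(T)$.
By Borel's fixed point theorem, it fixes a point of $\rho_k(T)$.
The fiber of $\rho_k$ over this point is preserved by the flow, so it equals $T$ by minimality.

Hence, for every $t\in T$ and every $k$, the flow preserves the ideal $J(t)+\fm^k$.
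By Krull's intersection theorem, it preserves $J(t)=\bigcap_k(J(t)+\fm^k)$.
So the germ of $|t|$ at $p$ is invariant.
\end{proof}

\begin{thm}\label{compact}
Suppose that $p$ is an isolated zero of $v$, and that one of the following holds.
\begin{enumerate}
\item For $d=1$ or $d=2$, some compact irreducible component of $\cC_d(N)$ contains a cycle through $p$.
\item The algebraic dimension of $N$ is at least $\dim N-2$.
\end{enumerate}
Then the second jet of $v$ at $p$ is non-zero.
\end{thm}
\begin{proof}
The vector field $v$ is complete, hence semicomplete.
By Theorem~\ref{main}, it suffices to find a set $T_0$ as in Proposition~\ref{family} with $d=1$ or $d=2$.

In case (1), we take the given component.
The flow preserves it because $\bC$ is connected.

In case (2), let $d\leq2$ be the difference between the dimension and the algebraic dimension of $N$.
If $d=0$, then $N$ is Moishezon and has a projective modification.
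On this modification, join a point over $p$ to a point not over $p$ by an irreducible curve.
Its image is a compact curve through $p$, so we are in case (1) by Theorem~\ref{cycles}~(2).

If $d=1$ or $d=2$, let $N\dashrightarrow B$ be the algebraic reduction.
Its general fiber is irreducible of dimension $d$ \cite[Section 3]{Uen75}.
Let $T_0\subset\cC_d(N)$ be the compact analytic set given by Theorem~\ref{cycles}~(1).
An automorphism of $N$ preserves the field of meromorphic functions, so it induces a birational self-map of $B$ and sends general fibers to general fibers.
Thus the flow preserves $T_0$.
Finally, the union of the supports of the cycles in $T_0$ is compact and dense in $N$, so it contains $p$.
\end{proof}

\end{document}
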